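\documentclass[oribibl]{llncs}
\usepackage{amsmath,amsfonts,times}

\newcommand{\sw}{\mathrm{SW}}
\newcommand{\rev}{\mathrm{Rev}}
\newcommand{\ext}{\mathrm{Ext}}
\newcommand{\trim}{\mathrm{Trim}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\epsilon}

\title{Efficiency-Revenue Trade-offs for Two Bidders, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Diakonikolas, Papadimitriou, Pierrakos and Singer determined the complexity of trading welfare against revenue in deterministic single-item auctions with two bidders. Meeting given targets for both objectives is NP-hard, even for independent regular priors, but the Pareto curve has an FPTAS, even for correlated priors. We give short, self-contained proofs of both statements. In our reduction one bidder has just two possible values, and the other serves only as a source of randomness. Our algorithm fixes one price at a time and prunes a list of candidates, without passing through an exact version of the problem. It loses nothing in welfare and a factor of at most $1+\eps$ in revenue.
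\end{abstract}

\section{Introduction}\label{sec:intro}

A seller of one item who cares about social welfare can run Vickrey's auction~\cite{Vic}. A seller who cares about revenue, and faces independent bidders, can run Myerson's~\cite{Mye}. A seller who cares about both has a harder question to answer: {\em which pairs of expected welfare and expected revenue can a deterministic truthful auction attain, and can the best such pairs be found efficiently?}

If the seller may toss coins, the attainable pairs form a convex set, which can be explored by maximizing weighted sums of the two objectives. Without coins convexity is lost, and weighted sums can miss Pareto optimal auctions. Diakonikolas, Papadimitriou, Pierrakos and Singer~\cite{DPPS} pointed this out. Their main result has two halves: with two bidders, the deterministic trade-off is NP-hard to compute exactly, yet it can be approximated to any precision. This paper reproves both halves in full generality.

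\subsection{Our results}

{\em We show that the hardness is already present in the choice between two prices for a single buyer (Theorem~\ref{thm:hard}).} Suppose her value is $2$ or $6$, with equal probability. The price $2$ yields welfare $4$ and revenue $2$, while the price $6$ yields $3$ and $3$. To reach a prescribed point between these two, the seller must post the low price with exactly the right probability. The only randomness available to a deterministic seller is the other bid, so she needs a set of values of the other bidder with a prescribed total mass. This is {\sc Subset Sum}.

By comparison, the reduction in \cite[Appendix B.3]{DPPS} encodes its input in perturbations of two interleaved supports. It confines attention to auctions that differ only on the diagonal of the allocation matrix, and inserts auxiliary values of tiny probability to balance welfare against revenue there. We need none of these steps, and regularity follows from sorting the input. Our instance also has an exponentially large Pareto curve for a suitable input (Corollary~\ref{cor:exp}), a fact that takes a separate construction in~\cite{DPPS}.

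On the algorithmic side, \cite{DPPS} gives a pseudo-polynomial dynamic program for hitting an objective value exactly, based on a case analysis of allocation matrices. It then recasts auction design as a linear problem in order to invoke a general theorem of Papadimitriou and Yannakakis~\cite{PY}. We obtain the FPTAS directly (Theorem~\ref{thm:fptas}). The requirement that the item is not sold twice, read at a single bid pair, is itself a recurrence that generates all auctions, and textbook list trimming makes this recurrence efficient. The guarantee is slightly stronger than the one stated in~\cite{DPPS}, since a lower bound on welfare is met exactly.

The only outside result that we use is the NP-hardness of {\sc Subset Sum}.

\subsection{Related work}

Our Theorem~\ref{thm:hard}, Corollary~\ref{cor:exp} and Theorem~\ref{thm:fptas} correspond to Theorems 2, 3 and 4 of~\cite{DPPS}, which contains the only earlier proofs we know of. We keep three ideas from that paper. The first is to hold the sum of welfare and revenue constant, so that two inequalities force an equation. The second is to account for the objectives price by price, which makes all terms non-negative. The third is to run a dynamic program over rectangles of bids. The description of a two-bidder auction by two non-crossing price functions appears in the work of Papadimitriou and Pierrakos~\cite{PP} on revenue maximization.

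Using other agents' types in place of coins is known in economics as purification; see Chen, He, Li and Sun~\cite{CHLS}. For atomless regular priors, Liu et al.~\cite{Liu} show that deterministic truthful auctions attain the whole randomized Pareto curve. Our reduction can be read as saying that purification is computationally hard when the priors have atoms.

Thinning out the states of a dynamic program goes back at least to Ibarra and Kim~\cite{IK} and, for bicriterion paths, to Hansen~\cite{Han}. We use the sort-and-scan form of \cite[Section 35.5]{CLRS}. Tsaggouris and Zaroliagis~\cite{TZ} keep one objective exact in their scheme for multi-objective shortest paths, and Herzel et al.~\cite{Her} study such guarantees in general.

\section{Preliminaries}\label{sec:prelims}

\subsection{Bayesian Mechanism Design}

One item is offered to two bidders. The possible values are $0\le u_1<\dots<u_m$ for bidder~1 and $0\le v_1<\dots<v_n$ for bidder~2, and the pair $(u_i,v_j)$ has probability $f(i,j)$. The input lists these numbers as fractions written in binary. As in~\cite{DPPS}, auctions are deterministic, ex-post incentive compatible (IC) and ex-post individually rational (IR).

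Such auctions have a standard normal form. Fix the bid of one bidder. By IC, the values with which the other bidder wins form an upward closed set, and they all pay the same amount. By IR, this amount is at most the least winning value, and losing values pay at most zero. Charging exactly these upper bounds preserves IC, IR and the welfare, and does not lower the revenue.

We may therefore identify an {\em auction} with a list of prices
\[
p_1,\dots,p_n\in\{u_1,\dots,u_m,\infty\},\qquad
q_1,\dots,q_m\in\{v_1,\dots,v_n,\infty\}.
\]
On bids $(u_i,v_j)$, bidder~1 buys at price $p_j$ if $u_i\ge p_j$, and bidder~2 buys at price $q_i$ if $v_j\ge q_i$. The only constraint is that they never both buy: for every pair $(i,j)$,
\begin{equation}\label{eq:feas}
p_j>u_i\quad\text{or}\quad q_i>v_j .
\end{equation}

A distribution with masses $f_1,\dots,f_n>0$ on $v_1<\dots<v_n$ is {\em regular} if its virtual values
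\begin{equation}\label{eq:virtual}
\phi_j=v_j-(v_{j+1}-v_j)\,\frac{f_{j+1}+\dots+f_n}{f_j}\quad(j<n),\qquad \phi_n=v_n,
\end{equation}
are non-decreasing in $j$.

\subsection{Multi-Objective Optimization}

The welfare $\sw$ of an auction is the expected value of the buyer (zero if there is no sale), and its revenue $\rev$ is the expected payment. Each price makes its own non-negative contribution to the two objectives:
\begin{equation}\label{eq:sum}
(\sw,\rev)=\sum_j g_1(j,p_j)+\sum_i g_2(i,q_i),
\end{equation}
where
\[
g_1(j,p)=\sum_{i:\,u_i\ge p}f(i,j)\cdot(u_i,p),\qquad
g_2(i,q)=\sum_{j:\,v_j\ge q}f(i,j)\cdot(v_j,q).
\]
An infinite price gives an empty sum and contributes $(0,0)$.

The {\em Pareto curve} consists of the attainable pairs $(\sw,\rev)$ that are maximal in the coordinate-wise order. A set $L$ of auctions is an {\em $\eps$-Pareto set} if for every auction $M$ some $M'\in L$ has $\sw(M')\ge\sw(M)/(1+\eps)$ and $\rev(M')\ge\rev(M)/(1+\eps)$. An {\em FPTAS} for the Pareto curve computes such a set in time polynomial in the input length and $1/\eps$.

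\section{The hardness of exact trade-offs}\label{sec:hard}

\begin{theorem}\label{thm:hard}
Given two independent bidders with regular distributions and targets $W$ and $R$, deciding whether some auction has $\sw\ge W$ and $\rev\ge R$ is NP-hard. This remains true when one bidder is uniform on two values.
\end{theorem}

\begin{proof}
We reduce from the NP-hard problem {\sc Subset Sum}~\cite{GJ}: given positive integers $a_1,\dots,a_n$ and $K$, is there a set $S\subseteq\{1,\dots,n\}$ with $\sum_{j\in S}a_j=K$? Sort the numbers so that $a_1\le\dots\le a_n$, and let $T$ be their sum. The instance, with independent bidders, is the following.
\begin{itemize}
\item Bidder 1 has value $2T$ or $6T$, each with probability $1/2$.
\item Bidder 2 has value $j/(n+1)$ with probability $a_j/T$, for $j=1,\dots,n$.
\item The targets are $W=3T+K$ and $R=3T-K$.
\end{itemize}
Each distribution has equally spaced values and non-decreasing masses. Hence the term subtracted in (\ref{eq:virtual}) is non-negative and non-increasing in $j$, and both distributions are regular.

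The three possible prices for bidder~1 contribute
\[
g_1(j,2T)=(4a_j,2a_j),\qquad g_1(j,6T)=(3a_j,3a_j),\qquad g_1(j,\infty)=(0,0).
\]
If $\sum_{j\in S}a_j=K$, set $p_j=2T$ for $j\in S$ and $p_j=6T$ otherwise, and never sell to bidder~2. This auction has $(\sw,\rev)=(3T+K,3T-K)$.

Conversely, take any auction that meets both targets, and let $s=\sum_{j:\,p_j=2T}a_j$. Bidder~1 contributes at most $3T+s$ to the welfare and at most $3T-s$ to the revenue. Bidder~2 contributes less than $1$ to each, because all her values are below $1$. Therefore
\[
3T+K<3T+s+1\qquad\text{and}\qquad 3T-K<3T-s+1 .
\]
Thus $|s-K|<1$, and since both numbers are integers, $s=K$. \qed
\end{proof}

\begin{corollary}\label{cor:exp}
For two independent regular bidders with supports of sizes $2$ and $n$, the Pareto curve can have at least $2^n-1$ points.
\end{corollary}

\begin{proof}
Take $a_j=2^{j-1}$ above; the distributions do not depend on $K$. Every $K\in\{1,\dots,2^n-1\}$ is a subset sum, so some Pareto optimal auction meets the targets for $K$. No auction meets the targets for two different $K$, since its number $s$ would equal both. \qed
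\end{proof}

\begin{remark}
Our proof also fills a gap concerning regularity. The arXiv version of~\cite{DPPS} checks regularity for a preliminary reduction, in which the welfare alone must hit a given number. In the reduction for two objectives (Appendix~B.3), bidder~2 has values $1,\dots,2k+1$ with masses proportional to $1,\eta,1,\dots,\eta,1$ for a tiny $\eta$. Then $\phi_2=3-k-k/\eta$ is smaller than $\phi_1=1-k-k\eta$, so that distribution is not regular.
\end{remark}

\section{A direct FPTAS for 2 bidders}\label{sec:fptas}

\begin{theorem}\label{thm:fptas}
The Pareto curve of two bidders with an arbitrary joint distribution has an FPTAS. More precisely, in time polynomial in the input length and $1/\eps$, one can compute a set $L$ of auctions such that for every auction $M$ some $M'\in L$ has
\[
\sw(M')\ge\sw(M)\qquad\text{and}\qquad\rev(M')\ge\rev(M)/(1+\eps).
\]
\end{theorem}

We build auctions one price at a time, in an order that lets us choose each price without looking at the earlier ones. Put $u_0=v_0=-1$.

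\begin{definition}
For $0\le i\le m$ and $0\le j\le n$, let $\M(i,j)$ be the set of {\em partial auctions} $(q_1,\dots,q_i;\,p_1,\dots,p_j)$ that satisfy (\ref{eq:feas}) at every pair in $\{1,\dots,i\}\times\{1,\dots,j\}$. The welfare and revenue of a partial auction are given by (\ref{eq:sum}), summed over the prices it contains.
\end{definition}

The prices still range over the full supports and $\infty$, and $g_1,g_2$ are unchanged. Thus $\M(0,0)$ contains only the empty list, and $\M(m,n)$ is the set of all auctions. Sets with a negative index are taken to be empty. For $X\subseteq\M(i-1,j)$ and $Y\subseteq\M(i,j-1)$, let $\ext_{ij}(X,Y)$ consist of all lists obtained by
\begin{itemize}
\item appending a price $q_i>v_j$ to a member of $X$, or
\item appending a price $p_j>u_i$ to a member of $Y$.
\end{itemize}

\begin{lemma}\label{lem:rec}
For $(i,j)\ne(0,0)$ we have $\M(i,j)=\ext_{ij}\bigl(\M(i-1,j),\M(i,j-1)\bigr)$.
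\end{lemma}

\begin{proof}
A member of $\M(i,j)$ has $q_i>v_j$ or $p_j>u_i$. This is (\ref{eq:feas}) when $i,j\ge1$, and it is trivial when $i$ or $j$ is zero. Deleting that price shows that the member belongs to the right-hand side. Conversely, appending $q_i$ adds only the constraints at the pairs $(i,l)$ with $l\le j$, and these hold because $q_i>v_j\ge v_l$. Appending $p_j$ is symmetric. \qed
\end{proof}

\subsection{The algorithm and its analysis}

Assume without loss of generality that $\eps\le1$, and put $h=m+n$ and $\delta=\eps/(2h)$. To {\em trim} a set of partial auctions, scan it in order of non-increasing welfare. Keep the first member, and keep a later one exactly when its revenue exceeds $1+\delta$ times that of the last member kept. For each discarded member, the last one kept before it has at least the same welfare and at least a $1/(1+\delta)$ fraction of the revenue.

The algorithm sets $L(0,0)=\M(0,0)$, computes
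\[
L(i,j)=\trim\Bigl(\ext_{ij}\bigl(L(i-1,j),L(i,j-1)\bigr)\Bigr)
\]
for the other pairs in order of increasing $i+j$, and outputs $L=L(m,n)$.

\begin{proof}[of Theorem~\ref{thm:fptas}]
By Lemma~\ref{lem:rec}, $L(i,j)\subseteq\M(i,j)$ throughout, so the output consists of auctions. We show by induction on $i+j$ that for every $M\in\M(i,j)$ some $M'\in L(i,j)$ has
\begin{equation}\label{eq:inv}
\sw(M')\ge\sw(M)\qquad\text{and}\qquad\rev(M')\ge\rev(M)/(1+\delta)^{i+j}.
\end{equation}
This is clear at $(0,0)$. Otherwise, by Lemma~\ref{lem:rec}, $\ext_{ij}$ produces $M$ by appending one price to some $N$ in $\M(i-1,j)$ or $\M(i,j-1)$. Let $N'$ be the member of the corresponding list that the induction hypothesis provides for $N$. Whether a price may be appended depends only on the price and on $(i,j)$, so the algorithm appends the same price to $N'$. This adds the same non-negative vector to the objectives of $N$ and of $N'$. The resulting candidate therefore satisfies (\ref{eq:inv}) with exponent $i+j-1$, and trimming costs at most one more factor of $1+\delta$ in revenue. This proves (\ref{eq:inv}). At $(m,n)$ it gives the stated guarantee, since $(1+\delta)^h\le e^{\eps/2}\le1+\eps$.

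For the running time, let $b$ be the input length and let $D\le2^b$ be the product of all denominators in the input. The welfare and revenue of a partial auction are multiples of $1/D$, and are at most $u_m+v_n\le2^{b+1}$. In a trimmed list, every revenue after the first is positive and exceeds $1+\delta$ times the previous one. Hence each list has at most $2+\log_{1+\delta}2^{2b+1}=O(hb/\eps)$ members. Each of the $O(mn)$ steps thus generates, sorts and scans $O(h^2b/\eps)$ candidates, whose objective values have $O(b)$ bits. The total time is polynomial in $b$ and $1/\eps$. \qed
\end{proof}

In particular, given an attainable welfare target $W$, the member of $L$ with the highest revenue among those with $\sw\ge W$ is within a factor $1+\eps$ of the optimal revenue under that constraint.

\section{Open Questions}\label{sec:open}

Our arguments do not settle the question, raised in~\cite{DPPS}, of an FPTAS for three or more independent bidders. Unless $\mathrm{P}=\mathrm{NP}$, such a scheme has to use independence, because revenue alone is hard to approximate within some constant factor for three correlated bidders~\cite{PP}. On the hardness side, our reduction relies on two bidders whose values lie on very different scales. Is the exact problem still hard for two identically distributed regular bidders?

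\end{document}
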